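\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip.3em

\title{The handle number of a free genus one knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the handle number and the circular width of every free genus
one knot $k$. If $F$ is any free genus one Seifert surface for $k$, then
$h(k)=h(F)$, and $h(k)\leq1$ if and only if a curve pushed off $F$ is a
power of a primitive element in the exterior of $F$, or is a Seifert curve
with a regular fiber that crosses $k$ twice. At most six curves have to be
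examined. This solves a problem of Manjarrez-Guti\'errez, N\'u\~nez and
Ram\'\i rez-Losada. We give infinitely many knots for which only the second
alternative holds. We also prove that a knot of handle number one, of any
genus, realizes this number on a minimal genus Seifert surface, and so is
almost fibered. This answers a question of Baker and Manjarrez-Guti\'errez.
\end{abstract}

\maketitle

\section{Introduction}

The exterior $E(k)$ of a knot $k\subset S^3$ carries Morse functions
$E(k)\to S^1$ whose regular levels are Seifert surfaces. Such a function
builds $E(k)$ from a thickened Seifert surface $F$ by adding 1--handles and
equally many 2--handles. The least number of 1--handles needed for a given
$F$ is the \emph{handle number} $h(F)$ of Goda \cite{Go}. Its minimum over
all $F$ is the handle number $h(k)$, which is half the Morse--Novikov number
of \cite{PRW}. If one minimizes the genera of the levels instead, one
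obtains the \emph{circular width} $cw(k)$ of \cite{MG}. A non-fibered knot
is \emph{almost fibered} if its circular width is attained by adding all the
1--handles before the 2--handles.

Manjarrez-Guti\'errez, N\'u\~nez and Ram\'\i rez-Losada \cite{MNR} proved
that a non-fibered free genus one knot is almost fibered, and has handle
number one or two. They obtained $h(F)=1$ when a spine of the free surface
$F$ contains a primitive curve of the handlebody $E(F)$, and when $k$ has a
second genus one Seifert surface. They obtained $h(F)=2$ for the pretzel
knots $P(p,q,r)$ with $|p|,|q|,|r|\geq5$, and they asked which free genus
one knots have handle number two.

Later work has shown that genus one knots in general behave differently.
There are hyperbolic ones which are not almost fibered \cite{EGR}. The
circular widths of hyperbolic genus one knots with several disjoint Seifert
tori are studied in \cite{EGMR}; for a knot whose only Seifert torus is free,
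that paper records the two possibilities left by \cite{MNR}. Baker and
Manjarrez-Guti\'errez \cite{BM} found genus one knots whose handle number is
not realized by a genus one surface. Thus computing $h(k)$ is not, a priori,
the same as computing $h(F)$.

In this paper we solve the problem posed in \cite{MNR}. Our main result
(Theorem~\ref{main}) is the following.

\emph{Let $F$ be a free genus one Seifert surface for a non-trivial knot
$k$. Then $h(k)=h(F)$. This number is at most one if and only if some
non-separating curve $a$ of $F$, pushed off to one side of $F$, satisfies
one of the following for some basis $x,y$ of $\pi_1(E(F))$:}
\begin{enumerate}
\item \emph{$a$ represents $x^p$, with $p\geq1$;}
\item \emph{$a$ represents a primitive element of $\langle x^p,y\rangle$,
with $p\geq2$, and $x^p$ is represented by a simple closed curve on
$\partial E(F)$ that misses $a$ and crosses $k$ twice.}
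\end{enumerate}
\emph{Otherwise $h(k)=2$. It is enough to try at most six curves $a$, which
can be read off any essential disk of $E(F)$. If $k$ is not fibered, then
$cw(k)=2h(k)+2$.}

We begin (Section~\ref{construct}) by constructing a one-handled
decomposition from a curve of either kind. Condition (1) contains both
sources of handle number one found in \cite{MNR}. Condition (2) is new, and
it cannot be omitted: Example~\ref{family} gives infinitely many knots that
satisfy (2) and not (1).

The converse is proved in Section~\ref{converse}. We compare an essential
disk of $E(F)$ with a sweep-out, in the manner of Gabai's thin position
\cite{Ga}, and then $\partial$--compress the splitting surface to both sides
at once. This last operation has been used in other settings by Bachman,
Schleimer and Sedgwick \cite{BSS} and by Li \cite{Li}. Here it leaves a
surface of Euler characteristic $-1$, which can be analyzed completely.

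Section~\ref{genus} concerns arbitrary knots. Using Juh\'asz's sutured Floer
homology \cite{Ju}, we show that if $h(k)=1$, then $h(G)=1$ for some minimal
genus Seifert surface $G$ (Theorem~\ref{mingenus}). This answers
\cite[Problem~5.2]{BM}. It also shows that all knots of handle number one,
and in particular all non-fibered tunnel number one knots, are almost
fibered.

In Section~\ref{final} we assemble the main theorem. We deduce a finite
procedure that computes $h(k)$ and $cw(k)$ for a free genus one knot, and an
obstruction to handle number one in terms of Dehn surgery.

\section{Preliminaries}

Knots are connected. A \emph{curve} is a simple closed curve, and $N(Y)$ is
a regular neighbourhood of $Y$. A curve represents an element of a
fundamental group up to conjugacy and inversion.

\subsection{Circular decompositions}
A \emph{circular decomposition} of $E(k)$ is given by a Morse function
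$E(k)\to S^1$ which has no critical points of index 0 or 3, and which fibers
$\partial E(k)$ with one longitude over each point.

\begin{lemma}\label{connected}
Every regular level of such a function is connected.
\end{lemma}
\begin{proof}
A closed component of a level would bound a compact submanifold $U$ of the
interior of $E(k)$. Since $U\subset S^3$, the map $H_1(\partial U)\to H_1(U)$
is onto. So the function lifts on $U$ to a real function, constant on
$\partial U$. This lift has an interior extremum, a contradiction.
\end{proof}

Group the critical points into alternating non-empty runs of index 1 and
index 2. The levels $S_1,\dots,S_\ell$ that follow the runs of index 1 are
\emph{thick}, and those that follow the runs of index 2 are \emph{thin}. As
in \cite{MNR}, the \emph{width} of the decomposition is the tuple of the
numbers $1-\chi(S_i)=2g(S_i)$, in non-increasing order. For a non-fibered
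knot, $cw(k)$ is the least width in lexicographic order, and $k$ is almost
fibered if $cw(k)$ has one entry. (The widths in \cite{EGR,EGMR} are smaller
by one in each entry.)

\subsection{Handlebody pairs}
Following Valdez-S\'anchez \cite{VS}, a \emph{handlebody pair} $(H,k)$ is a
genus two handlebody $H$ with a separating curve $k\subset\partial H$ which
is non-trivial in $H$. The curve $k$ cuts $\partial H$ into two
incompressible once-punctured tori $R_+$ and $R_-$. The pair is a
\emph{product} if $R_+$ is parallel to $R_-$ through $H$.

A Seifert surface $F$ is \emph{free} if its exterior $E(F)$ is a handlebody.
If $F$ is free, has genus one, and bounds a non-trivial knot $k$, then
$(E(F),k)$ is a handlebody pair in which $R_\pm$ are the two push-offs of
$F$. In this case $h(F)\leq2$ by \cite[Theorem~3.1]{MNR}.

A \emph{one-handled splitting} of $(H,k)$ is a properly embedded genus two
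surface $S$, with $\partial S=k$, which cuts $H$ into pieces $W_+$ and $W_-$
such that $W_\pm$ is a collar of $R_\pm$ with one 1--handle attached. Thus
$h(F)\leq1$ if and only if $(E(F),k)$ has a one-handled splitting. A
\emph{product disk} in $W_\pm$ is a disk whose boundary consists of an arc in
$S$ and an essential arc in $R_\pm$.

\subsection{Curves on a genus two handlebody}
We use the following description of primitive words.

\begin{theorem}[Cohen--Metzler--Zimmermann \cite{CMZ}]\label{cmz}
Let $w$ be a cyclically reduced primitive word in the free group on $x,y$
that involves both letters. Up to inverting and exchanging $x$ and $y$, it is
a cyclic permutation of $yx^{n_1}\cdots yx^{n_r}$, with all
$n_i\in\{n,n+1\}$ for some $n\geq1$.
\end{theorem}

In particular, a cyclically reduced power of a primitive element does not
contain a letter with both signs. Nor does it contain, cyclically, both
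$x^{\pm2}$ and $y^{\pm2}$.

A curve on $\partial H$ is a \emph{power curve} if it represents $x^p$ with
$x\in\pi_1(H)$ primitive and $p\geq1$. Note that we allow $p=1$. A
\emph{companion} of a curve $e\subset\partial H$ is a solid torus
$V\subset H$ which meets $\partial H$ in an annulus with core $e$, where $e$
winds $p\geq1$ times around $V$. We write $H_V=\overline{H-V}$. The next
lemma collects standard facts; compare \cite{VS}.

\begin{lemma}\label{powers}
Let $H$ be a genus two handlebody.
\begin{enumerate}
\item A curve on $\partial H$ which is non-trivial in $H$ is a power curve if
and only if it misses an essential disk. Every power curve has a companion.
\item The boundary components of an incompressible annulus in $H$ which is
not $\partial$--parallel are power curves.
\item Let $V$ be a companion of $e$. Then $H_V$ is a genus two handlebody. If
$p=1$, then $H_V\subset H$ is a homotopy equivalence. If $p\geq2$, then
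$\pi_1(H)$ has a basis $x,y$ such that $\pi_1(H_V)=\langle x^p,y\rangle$, and
$e$ and the core of the annulus $V\cap H_V$ represent $x^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A power curve misses an essential disk by \cite[Theorem~3.2]{St}; see
\cite[Lemma~5.1]{MNR}. A non-trivial curve $e$ that misses an essential disk
misses a separating one, by a band sum. So it lies on one of two solid tori
of which $H$ is the boundary sum, and it is a power curve. Pushing the
boundary of this solid torus inwards, away from $N(e)$, gives a companion.

(2) A $\partial$--compression turns the annulus into an essential disk, which
can be pushed off the annulus.

(3) The annulus $B=V\cap H_V$ is incompressible, so $H_V$ is a handlebody. It
has genus two by Euler characteristic. If $p=1$, then $V$ is a parallelism
between $B$ and $V\cap\partial H$. If $p\geq2$, take a $\partial$--compressing
disk for $B$. It crosses the core of $B$ once, so it cannot lie in $V$. Hence
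the core of $B$ is primitive in $H_V$, and van Kampen's theorem gives the
basis.
\end{proof}

\begin{definition}\label{types}
Let $(H,k)$ be a handlebody pair, and let $a$ be a non-separating curve in
$R_+$ or in $R_-$. We say that $a$ is of \emph{power type} if it is a power
curve. We say that $a$ is of \emph{Seifert type} if there are a basis $x,y$
of $\pi_1(H)$, an integer $p\geq2$, and a curve $e\subset\partial H$ such
that
\begin{enumerate}
\item $e$ misses $a$, and crosses $k$ in exactly two points;
\item $e$ represents $x^p$, and $a$ represents a primitive element of the
free group $\langle x^p,y\rangle$.
\end{enumerate}
\end{definition}

If $a$ is of Seifert type and not of power type, then it is a Seifert curve
in the sense of Dean \cite{De}, and $e$ is a regular fiber; see the proof of
Corollary~\ref{surgery}. The algebraic condition (2) has the expected
geometric meaning:

\begin{lemma}\label{algebraic}
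Let $a$ and $e$ be disjoint curves that satisfy condition (2) above, and
assume that $a$ is not a power curve. If $V$ is a companion of $e$ that
misses $a$, then $a$ is primitive in $H_V$.
\end{lemma}
\begin{proof}
Roots in a free group are unique. So by Lemma~\ref{powers}(3) we may assume
that $\pi_1(H_V)=\langle x^p,y_0\rangle$, where $x,y_0$ is a basis. By
Nielsen's description of the bases containing $x$, we have
$y\in\langle x\rangle y_0^{\pm1}\langle x\rangle$. After inverting $y$ and
conjugating by a power of $x$, we may assume $y=y_0x^j$. By
Theorem~\ref{cmz}, $a$ represents a non-empty cyclic word
\[
\textstyle\prod_i yx^{pn_i}=\prod_i y_0x^{j+pn_i},\qquad n_i\in\mathbb Z .
\]
Since $a$ lies in $H_V$, this is also the cyclic reduction of a word in $x^p$
and $y_0$. Hence $p$ divides $j$, so $\langle x^p,y\rangle=\pi_1(H_V)$, and
the displayed primitive word is the class of $a$ in $H_V$.
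\end{proof}

\subsection{Exchanging two bands}\label{bands}
Let $\delta_+\subset R_+$ and $\delta_-\subset R_-$ be disjoint essential
arcs. Let $\beta_\pm$ be a thin band around $\delta_\pm$ in $R_\pm$. Then
$A_\pm=\overline{R_\pm-\beta_\pm}$ is an annulus, whose core we call $a_\pm$.
Exchange the two bands, and put
\[
Q_+=A_+\cup\beta_-,\qquad Q_-=A_-\cup\beta_+,\qquad
k'=\partial Q_+=\partial Q_- .
\]
If the ends of $\delta_+$ and $\delta_-$ alternate along $k$, then $Q_+$ and
$Q_-$ are once-punctured tori. Otherwise they are pairs of pants, and $k'$
has three pairwise non-parallel components. One is parallel to $a_+$, one is
parallel to $a_-$, and the \emph{third component} runs once along each band.
In both cases $k$ meets the interior of $Q_-$ exactly in the two ends of
$\beta_+$.

\begin{lemma}\label{exchange}
The following are equivalent.
\begin{enumerate}
\item There is a one-handled splitting $S$ with disjoint product disks
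$\Delta_\pm\subset W_\pm$ such that $\Delta_\pm\cap R_\pm=\delta_\pm$.
\item There is a properly embedded surface $P$, with $\partial P=k'$, which
cuts $H$ into genus two handlebodies $M_+$ and $M_-$ such that
$M_\pm\cap\partial H=Q_\pm$ and $a_\pm$ is primitive in $M_\pm$.
\end{enumerate}
If (1) holds, $P$ can be taken homeomorphic to $S$ cut along two arcs.
\end{lemma}
\begin{proof}
Assume (1). Let $P$ be obtained by $\partial$--compressing $S$ along both
disks, so that
\[
M_\pm=\overline{W_\pm-N(\Delta_\pm)}\cup N(\Delta_\mp).
\]
The ball $N(\Delta_\mp)$ is attached along a disk. So $M_\pm$ is a copy of
the genus three handlebody $W_\pm$ cut along the non-separating disk
$\Delta_\pm$, and is a genus two handlebody. The curve $a_\pm$ is primitive
in $W_\pm$. Therefore it is primitive in the subgroup $\pi_1(M_\pm)$, by
Kurosh's theorem.

Assume (2). Let $N_\pm\subset M_\mp$ be a thin collar of $\beta_\pm$, and put
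$W_\pm=\overline{M_\pm-N_\mp}\cup N_\pm$. The handlebody
$\overline{M_+-N_-}\cong M_+$ meets $\partial H$ in $A_+$. Since $a_+$ is
primitive, it is a collar of $A_+$ with one 1--handle. Adding $N_+$ extends
this collar over $\beta_+$. So $W_+$ is a collar of $R_+$ with one
1--handle, and the same holds for $W_-$ and $R_-$. The disks $\Delta_\pm$ are
the collars of $\delta_\pm$.
\end{proof}

\section{Decompositions from curves}\label{construct}

\begin{theorem}\label{sufficient}
If a handlebody pair $(H,k)$ has a curve of power type or of Seifert type,
then it has a one-handled splitting.
\end{theorem}
\begin{proof}
We may assume that the curve $a$ lies in $R_+$. We first choose arcs
$\delta_\pm$ with non-alternating ends and with $a_+=a$, and a component $d$
of $k'$.

If $a$ is of power type, let $\delta_+$ be an essential arc that misses $a$.
Let $\delta_-$ be any essential arc whose ends do not alternate with those of
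$\delta_+$. Let $d$ be the component of $k'$ parallel to $a$.

Otherwise we may assume that the pair has no curve of power type. Let $e$ be
as in Definition~\ref{types}. Both arcs $e\cap R_\pm$ are essential, since
$e$ cannot be isotoped off $k$. Each of the two push-offs of $e\cap R_\pm$ in
$R_\pm$ has both ends in a single component of $k-e$, and the two push-offs
use different components. Choose push-offs $\delta_+$ and $\delta_-$ whose
ends lie in different components of $k-e$. Then $a_+=a$, and the third
component of $k'$ is isotopic to $e$. Let $d$ be this component.

In both cases $d$ is a power curve, and it is not the component of $k'$
parallel to $a_-$. Let $V$ be a companion of a curve parallel to $d$, with
$V\cap\partial H$ in the interior of $Q_-$. Let $M_-$ be a regular
neighbourhood of $Q_-\cup V$ that meets $\partial H$ in $Q_-$. Let
$M_+=\overline{H-M_-}$ and $P=M_+\cap M_-$.

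The pair of pants $Q_-$ collapses onto the union of $V\cap\partial H$, the
curve $a_-$, and an arc joining them. So $M_-$ is the boundary sum of $V$ and
a solid torus with core $a_-$. In particular $a_-$ is primitive in $M_-$.

The manifold $M_+$ is obtained from $H_V$ by removing a collar of part of its
boundary. So it is enough to see that $a$ is primitive in $H_V$. In the first
case $a$ is parallel in $\partial H_V$ to the core of $V\cap H_V$, and we use
Lemma~\ref{powers}(3). In the second case we use Lemma~\ref{algebraic}. Now
Lemma~\ref{exchange} gives the splitting.
\end{proof}

\begin{example}\label{family}
\textbf{Knots that need a curve of Seifert type.}
\emph{For each $m\geq2$ there is a knot $k_m\subset S^3$, with a free genus
one Seifert surface $F_m$, such that $(E(F_m),k_m)$ has a curve of Seifert
type and no curve of power type. These knots are pairwise distinct, and
$h(k_m)=1$.}

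These examples were suggested by Dean's twisted torus knots \cite{De}, but
they are easiest to check algebraically. Let $\Sigma=R_+\cup_kR_-$ be the
double of a once-punctured torus, with base point on $k$. Let $a,b$ be a
standard basis of $\pi_1(R_+)$, and let $c,d$ be its mirror image. Then
\[
\pi_1(\Sigma)=\langle a,b,c,d:[a,b]=[c,d]\rangle,
\qquad [a,b]=aba^{-1}b^{-1}.
\]
The double of the arc representing $a$ is a curve $e$ which represents
$ac^{-1}$, crosses $k$ twice, and misses a curve in $R_+$ representing $a$.

\emph{The handlebody.} Put $n=-3m-1$. In the free group on $x,y$ write
$u=x^m$, $v=x^n$, $r=y^5$ and $s=y^7$, and define
\[
\phi(a)=urs,\qquad \phi(b)=s^{-1}vr,\qquad
\phi(c)=urus,\qquad \phi(d)=s^{-1}u^{-1}v .
\]
Both commutators are sent to $urvs^{-1}u^{-1}r^{-1}v^{-1}s\neq1$, so $\phi$
is a homomorphism on $\pi_1(\Sigma)$. Since $\phi(ab)=urvr$ and
$\phi(cd)=urv$, the image contains $r$. It then contains $us$, $ur$, $u$, $s$
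and $v$, so $\phi$ is onto. Every epimorphism from a closed orientable genus
two surface group onto a free group of rank two is induced by the inclusion
of the surface as the boundary of a handlebody \cite{Ja}. This gives a
handlebody pair $(H,k)$.

\emph{The embedding in $S^3$.} The bases $(ab,\,bab)$ of $\pi_1(R_+)$ and
$(c(dc)^{-2},\,dc)$ of $\pi_1(R_-)$ have the same commutator $[a,b]=[c,d]$.
So a homeomorphism $R_+\to R_-$ that fixes $k$ takes the first basis to the
second. Use it to attach a thickened once-punctured torus to $H$. The
fundamental group of the resulting closed manifold has generators $x,y$ and
relations
\[
\phi(bab)=\phi(dc),\qquad \phi(ab)\,\phi(dc)^2=\phi(c).
\]
Here $\phi(bab)=s^{-1}vr\,urvr$ and $\phi(dc)=s^{-1}vr\,us$. So the first
relation says $rvr=s$, that is, $v=y^{-3}$. It gives $\phi(ab)=us$, and the
second relation becomes $vruv=1$, that is, $u=y$. Hence $y=x^m$ and
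$x^{n+3m}=1$, and the group is trivial. The manifold has Heegaard genus at
most two, so it is $S^3$ by \cite{BH}. Put $k_m=k$ and $F_m=R_+$. Then
$(E(F_m),k_m)\cong(H,k)$. The knot is non-trivial because $F_m$ is
incompressible.

\emph{The curves.} We have $\phi(ac^{-1})=(ur)x^{-m}(ur)^{-1}$, and
$\phi(a)=x^my^{12}$ is primitive in $\langle x^m,y\rangle$. So $a$ is of
Seifert type.

Substitute $\phi(a)=x^my^{12}$ and $\phi(b)=y^{-7}x^ny^5$ in any non-trivial
cyclically reduced word in $a,b$. The powers of $x$ survive, and consecutive
ones are separated by $y^{\pm2}$, $y^{\pm5}$, $y^{\pm7}$ or $y^{\pm12}$. For
$R_-$ use the basis $cd,d$, with $\phi(cd)=x^my^5x^n$ and
$\phi(d)=y^{-7}x^{n-m}$. Now the powers of $y$ survive, and they are
separated by powers of $x$ with exponent $\pm m$, $\pm n$ or $\pm(m\pm n)$.
In both cases all exponents have absolute value at least two. By
Theorem~\ref{cmz} there is no curve of power type.

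In particular the pair is not a product, so $k_m$ is not fibered, and
$h(k_m)=1$ by Theorem~\ref{sufficient}. Finally, the determinant of
$H_1(R_+)\to H_1(H)$ is $\pm(34m+12)$. Up to sign this is the leading
coefficient of the Alexander polynomial, so the knots are distinct.
\end{example}

\section{Curves from decompositions}\label{converse}

Let $(H,k)$ be a handlebody pair. Fix any essential disk $D\subset H$ whose
boundary meets $k$ minimally in its isotopy class. Then $\partial D\cap R_\pm$
is a non-empty family of disjoint essential arcs. These fall into at most
three isotopy classes, and each class misses a unique non-separating curve of
$R_\pm$. We call the resulting curves the \emph{$D$--curves}. There are at
most six of them.

In this section we show that a one-handled splitting forces some $D$--curve
to be of power type or of Seifert type. The plan is to find product disks on
both sides of the splitting, to apply Lemma~\ref{exchange}, and then to
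$\partial$--compress the surface $P$. A \emph{$D$--arc} is a component of
$\partial D\cap R_\pm$, possibly displaced slightly.

\begin{lemma}\label{sweep}
Let $S$ be a one-handled splitting of $(H,k)$. There are disjoint disks
$\Delta_+\subset W_+$ and $\Delta_-\subset W_-$, each of which is either a
compressing disk for $S$, or a product disk that meets $\partial H$ in a
$D$--arc.
\end{lemma}
\begin{proof}
Thicken $k$ to an annulus $k\times[-1,1]$ that meets $\partial D$ in vertical
arcs, and shrink $R_\pm$ accordingly. Let $\gamma_\pm$ be the core of the
1--handle of $W_\pm$, extended to $R_\pm$. The complement of
$R_+\cup\gamma_+\cup R_-\cup\gamma_-$ is a product $S\times(-1,1)$, with
levels $S_t$ and $\partial S_t=k\times\{t\}$. We may assume that $D$ is
transverse to $\gamma_\pm$, that $\partial D$ misses $\gamma_\pm$, and that
the height is a Morse function on $D$ with distinct critical values.

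Let $t$ be a regular value. Call a component of $D\cap S_t$ \emph{positive}
in either of two cases: it is an essential circle of $S_t$ that bounds a disk
above $S_t$; or it is an arc which, together with a component of
$\partial D-S_t$, bounds a disk above $S_t$. Define \emph{negative} in the
same way, using disks below $S_t$.

Every regular level has a positive or a negative component. Indeed, if some
circle of $D\cap S_t$ is essential in $S_t$, take one that is innermost in
$D$ among such circles. If there is none, take an outermost arc. In both
cases we get a subdisk of $D$ whose interior meets $S_t$ only in circles that
are inessential in $S_t$. Disk exchanges remove these circles without
changing the boundary of the subdisk.

There is a positive arc when $t$ is near $1$, and a negative arc when $t$ is
near $-1$. So either one regular level has both a positive and a negative
component, or this happens for the two levels just above and just below a
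critical value. In the second case, project both levels to $S$. Each
component is then parallel to a regular component of the critical level, or
lies in the frontier of a regular neighbourhood of the singular component.
Thus in either case a small isotopy makes the positive and the negative
component disjoint in $S$. Their disks are the required ones.
\end{proof}

\begin{lemma}\label{bothproduct}
If no $D$--curve is of power type, then both disks in Lemma~\ref{sweep} are
product disks.
\end{lemma}
\begin{proof}
Suppose that $\Delta_+$ is a compressing disk. It cuts $W_+$ into a collar of
$R_+$ and, if it separates, a solid torus. So we can choose the 1--handle of
$W_+$ in such a way that its belt circle $c_+$ is $\partial\Delta_+$, or lies
in a once-punctured torus of $S$ bounded by $\partial\Delta_+$.

If $\Delta_-$ is a product disk, the arc $\Delta_-\cap S$ misses $c_+$. So it
lies in a product disk of $W_+$ as well. The union of the two product disks
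is an essential disk of $H$ which meets $R_-$ in a single $D$--arc. It misses
a $D$--curve, contrary to Lemma~\ref{powers}(1).

If $\Delta_-$ is a compressing disk, choose $c_-$ in the same way. Since
$\partial\Delta_+$ and $\partial\Delta_-$ are disjoint, there are two
possibilities.

The first is that $c_+$ and $c_-$ are disjoint. Then $c_+$ lies in the
surface obtained by compressing $S$ along $c_-$. That surface is parallel to
$R_-$, so it is incompressible, and $c_+$ bounds a disk in it. As $c_+$ does
not separate $S$, it is parallel to $c_-$. This gives a non-separating sphere
in $H$, which is impossible.

The second is that $c_+$ and $c_-$ lie in a once-punctured torus whose
boundary bounds disks on both sides. The sphere formed by these disks bounds
a ball. Hence $c_+$ and $c_-$ form a genus one diagram of $S^3$, and the two
handles cancel. Then $(H,k)$ is a product and all $D$--curves are primitive,
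again a contradiction.
\end{proof}

\begin{theorem}\label{necessary}
Suppose that $(H,k)$ has a one-handled splitting, and that no $D$--curve is
of power type. Then some $D$--curve is of Seifert type.

More precisely, there are disjoint $D$--arcs $\delta_\pm\subset R_\pm$ with
the following property, after possibly exchanging the signs. In the notation
of Section~\ref{bands}, the curve $a_+$ is of Seifert type, and $e$ is either
parallel to the third component of $k'$, or is a curve in the once-punctured
torus $Q_-$ that crosses $a_-$ once.
\end{theorem}
\begin{proof}
Lemmas~\ref{sweep}, \ref{bothproduct} and~\ref{exchange} give $D$--arcs
$\delta_\pm$ and a decomposition $H=M_+\cup_PM_-$. Here $\chi(P)=-1$, and $P$
has no closed components. The curves $a_\pm$ are $D$--curves, so neither of
them misses an essential disk.

\textbf{Claim 1:} $P$ is connected and incompressible.

The components of $k'$ are essential in $\partial H$ and miss $a_+$. So none
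of them bounds a disk in $H$. If $P$ were disconnected, it would therefore
have an incompressible annulus component. This annulus would join two of the
three components of $k'$, so it would not be $\partial$--parallel, and one of
its boundary curves would be parallel to $a_+$ or $a_-$. This contradicts
Lemma~\ref{powers}(2). Thus $P$ is a once-punctured torus or a pair of pants.
A compression of either surface would give a disk bounded by a component of
$k'$. This proves the claim.

Since $H$ is a handlebody, $P$ has a $\partial$--compressing disk $\Delta$.
We may assume that $\Delta\subset M_-$. The arc $\mu=\Delta\cap Q_-$ is
essential in $Q_-$, because $P$ is incompressible. Let $U$ be $M_-$ cut along
$\Delta$. Then $U$ consists of one or two solid tori, and
$\overline{H-U}=M_+\cup N(\Delta)$ deformation retracts to $M_+$.

\textbf{Claim 2:} Some component $V$ of $U$ is a companion of a curve
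$e\subset Q_-$, and $H_V$ deformation retracts to $M_+$. If $Q_-$ is a pair
of pants, then $e$ is parallel to a component of $k'$.

Suppose that $Q_-$ is a once-punctured torus, or that $\mu$ joins two
different components of $k'$. Then $Q_-$ cut along $\mu$ is one annulus, and
so is $P$ cut along $\Delta\cap P$. The core $e$ of the first annulus is
non-trivial in $H$, since it is homotopic to an essential curve of $P$. We
take $V=U$.

In the remaining case $k'=d_0\cup d_1\cup d_2$, and both ends of $\mu$ lie in
$d_0$. Then $U\cap\partial H$ consists of two annuli $N_1,N_2$, and the
frontier of $U$ consists of two incompressible annuli $B_1,B_2$, where
$d_i\subset\partial N_i\cap\partial B_i$. One of $d_1,d_2$, say $d_2$, is
parallel to $a_+$ or $a_-$. By Lemma~\ref{powers}(2), $B_2$ is
$\partial$--parallel. Since $d_1$ and $d_2$ are not parallel in $\partial H$,
it follows that $\partial B_2=\partial N_2$. So $U=V_1\sqcup V_2$ with
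$\partial V_i=B_i\cup N_i$, and $V_2$ is the parallelism for $B_2$. We take
$V=V_1$, and let $e$ be the core of $N_1$. This proves the claim.

Let $e$ wind $p$ times around $V$. If $p=1$, then $M_+\subset H$ is a
homotopy equivalence, and $a_+$ is primitive in $H$. This is excluded, so
$p\geq2$. By Lemma~\ref{powers}(3) there is a basis $x,y$ of $\pi_1(H)$ such
that $e$ represents $x^p$ and $\pi_1(M_+)=\langle x^p,y\rangle$. The curve
$a_+$ is primitive in this subgroup, and it misses $e$. It remains to see
that $e$ can be isotoped in $Q_-$ to run exactly once over $\beta_+$, for then
it crosses $k$ twice.

\emph{Case 1: $Q_-$ is a pair of pants.} The power curve $e$ is not parallel
to $a_+$ or $a_-$. So it is parallel to the third component of $k'$, as
required.

\emph{Case 2: $Q_-$ is a once-punctured torus.} The ends of $\beta_+$ are
parallel essential arcs of $Q_-$ that miss $a_-$. So we must show that the
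geometric intersection number $n$ of $e$ and $a_-$ is one.

Let $w\subset Q_-$ be a curve that crosses each of $e$ and $\mu$ once, and
take $e\cap w$ as base point. Then $e,w$ is a basis of $\pi_1(Q_-)$. Since
$M_-=V\cup N(\Delta)$, the group $\pi_1(M_-)$ has a basis $v,w$ with $e=v^p$.
The curve $a_-$ is primitive in both groups, and we orient it so that its
exponent sum in $w$ is $n$.

If $n=0$, then $a_-$ represents $v^p$, which is not primitive. Suppose that
$n\geq2$. After replacing $w$ by some $we^j$, the exponent sum of $a_-$ in
$e$ lies strictly between $0$ and $n$. By Theorem~\ref{cmz}, $a_-$ is then a
positive cyclic word in $e,w$ that contains $e$ and $w^2$. As a word in $v,w$
it contains $v^2$ and $w^2$, so it is not primitive in $M_-$. Therefore
$n=1$.
\end{proof}

\section{Handle number one is realized in minimal genus}\label{genus}

In this section $k$ is any knot in $S^3$. We use two facts from Floer theory.
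For every Seifert surface $G$ of $k$, the sutured Floer homology of its
exterior satisfies
\begin{equation}\label{floer}
SFH(E(G))\cong\widehat{HFK}(k,g(G))
\end{equation}
by \cite[Theorem~1.5]{Ju}. Also, $\widehat{HFK}(k,i)=0$ for $i>g(k)$, by the
adjunction inequality of \cite{OS}.

\begin{theorem}\label{mingenus}
If $h(k)=1$, then $k$ has a minimal genus Seifert surface $G$ with $h(G)=1$.
\end{theorem}
\begin{proof}
Choose $G$ of least genus among the Seifert surfaces with $h(G)=1$. Let $S$
be the thick surface of a one-handled decomposition based on $G$. Let
$c_-\subset S$ be the belt circle of the 1--handle, and let $c_+\subset S$ be
the attaching circle of the 2--handle. Both curves are non-separating.

Suppose that $c_+$ and $c_-$ can be made disjoint. Then the 2--handle can be
attached first. This gives a circular decomposition with two critical points,
whose regular levels are $G$ and a surface $G'$ with $\chi(G')=\chi(G)+2$. By
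Lemma~\ref{connected}, $G'$ is a Seifert surface. It has $h(G')=1$, contrary
to the choice of $G$.

So we may take $c_+$ and $c_-$ to be distinct geodesics that intersect, for
some hyperbolic metric on $S$. Now $(S,c_-,c_+)$ is a balanced Heegaard
diagram for the sutured manifold $E(G)$. It is admissible, because
$H_2(E(G))=0$; see \cite[Section~2]{Ju}. Its chain complex is freely
generated by $c_+\cap c_-$, and the differential counts Whitney disks in
$\operatorname{Sym}^1(S)=S$. In the universal cover of $S$, a lift of $c_+$
meets a lift of $c_-$ at most once. Hence every Whitney disk is homotopic to
a constant one, and the differential is zero. Therefore $SFH(E(G))\neq0$. By
\eqref{floer}, $g(G)\leq g(k)$.
\end{proof}

\begin{corollary}\label{almost}
A knot with $h(k)=1$ is almost fibered, and $cw(k)=2g(k)+2$. In particular,
this holds for every non-fibered knot of tunnel number one.
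\end{corollary}
\begin{proof}
Every thick surface has genus at least $g(k)+1$. Theorem~\ref{mingenus} gives
a decomposition with a single thick surface, of exactly that genus. The last
assertion follows because the handle number is at most the tunnel number
\cite{Pa}.
\end{proof}

\begin{remark}
The genus one knots of \cite[Corollary~3.2]{BM} have $h(k)\in\{1,2\}$, and
their genus one Seifert surface has handle number three. By
Theorem~\ref{mingenus} they have $h(k)=2$. Thus the theorem does not extend
to handle number two.
\end{remark}

\section{The handle number of a free genus one knot}\label{final}

It remains to account for the other genus one Seifert surfaces of $k$. The
following lemma is essentially one direction of \cite[Theorem~5.2]{MNR}.

\begin{lemma}\label{second}
Let $(H,k)$ be a handlebody pair with no curve of power type. Then every
properly embedded once-punctured torus $G\subset H$ with $\partial G=k$ is
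parallel to $R_+$ or to $R_-$.
\end{lemma}
\begin{proof}
Since $k$ is non-trivial in $H$, the surface $G$ is incompressible. So it
$\partial$--compresses, say along an essential arc of $R_+$. The result is an
incompressible annulus, bounded by two copies of a non-separating curve of
$R_+$. By Lemma~\ref{powers}(2) this annulus is $\partial$--parallel,
necessarily to the annulus of $R_+$ between those two copies. Undoing the
$\partial$--compression extends the parallelism to one between $G$ and $R_+$.
\end{proof}

\begin{theorem}\label{main}
Let $k\subset S^3$ be a non-trivial knot with a free genus one Seifert
surface $F$. Let $D$ be any essential disk of $E(F)$ whose boundary meets $k$
minimally in its isotopy class. The following are equivalent.
\begin{enumerate}
\item $h(k)\leq1$.
\item $h(F)\leq1$.
\item The pair $(E(F),k)$ has a curve of power type or of Seifert type.
\item One of the at most six $D$--curves is of power type or of Seifert type.
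\end{enumerate}
Moreover $h(k)=h(F)$. If $k$ is not fibered and these conditions hold, then
$h(k)=1$ and $cw(k)=4$. If they fail, then $h(k)=2$ and $cw(k)=6$.
\end{theorem}
\begin{proof}
Theorem~\ref{necessary} gives (2)$\Rightarrow$(4), and
Theorem~\ref{sufficient} gives (3)$\Rightarrow$(2). The implications
(4)$\Rightarrow$(3) and (2)$\Rightarrow$(1) are trivial.

Assume that (3) fails. Then $F$ is the only genus one Seifert surface for
$k$, up to isotopy. For otherwise, by \cite{ST}, there would be one that is
disjoint from $F$ and not parallel to $F$, contrary to Lemma~\ref{second}. If
$h(k)\leq1$, then some genus one surface has handle number at most one: this
is the fiber if $k$ is fibered, and the surface of Theorem~\ref{mingenus}
otherwise. So $h(F)\leq1$, which implies (3). This contradiction proves
(1)$\Rightarrow$(3).

We know that $h(k)\leq h(F)\leq2$, and that $F$ is the fiber if $k$ is
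fibered. Hence $h(k)=h(F)$. If $h(k)=1$, then $cw(k)=4$ by
Corollary~\ref{almost}.

Let $h(k)=2$. A two-handled decomposition based on $F$ has width $6$. In a
decomposition of smaller width, every thick surface has genus two and every
thin surface has genus one. So each region between consecutive thin surfaces
has one 1--handle and one 2--handle. Since (3) fails, we may take $F$ to be
one of the thin surfaces, and by Lemma~\ref{second} the others are parallel
to $R_+$ or $R_-$ in $E(F)$. Then one of the regions is a copy of the pair
$(E(F),k)$, and $h(F)\leq1$. This contradiction gives $cw(k)=6$.
\end{proof}

\begin{corollary}\label{algorithm}
The numbers $h(k)$ and $cw(k)$ can be computed, by finitely many tests on
words in a free group of rank two, from a diagram of $k$ on the boundary of
the handlebody $E(F)$.
\end{corollary}
\begin{proof}
The knot is fibered if and only if $\pi_1(R_+)\to\pi_1(E(F))$ is onto, which
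is decidable. Assume that it is not fibered. Whitehead's algorithm \cite{Wh}
decides whether a word is conjugate to a power $x^p$ of a primitive element,
and if so it finds a basis $x,y$. Apply it to the $D$--curves. If one of them
is of power type, then $h(k)=1$.

Assume that none is. Given $a$ and $e$, condition (2) of
Definition~\ref{types} is decidable. Indeed, once $e=x^p$ and a basis $x,y$
are known, the only subgroups to examine are $\langle x^p,yx^j\rangle$ with
$0\leq j<p$, as in Lemma~\ref{algebraic}. So it is enough to reduce the
curves $e$ of Theorem~\ref{necessary} to a finite list.

There are finitely many choices of $\delta_+$, $\delta_-$ and the signs. If
$Q_-$ is a pair of pants, they determine $e$. Otherwise $e$ represents
$e_0a_-^j$ for some $j\in\mathbb Z$, where $e_0$ is a fixed curve of $Q_-$
that crosses $a_-$ once. Conjugate so that $a_-$ is cyclically reduced, and
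write $|\cdot|$ for word length. The cyclic reduction of $e_0a_-^j$ has
length $L\leq|j||a_-|+|e_0|$. It contains a subword of $a_-^j$ of length at
least $(|j|-2)|a_-|-|e_0|$, since $a_-$ is not conjugate to its inverse. If
$|j|\geq3|e_0|+6$, this subword has length at least $|a_-|+L/2$.

Suppose that, for such a $j$, the element $e_0a_-^j$ were conjugate to $x^p$
with $x$ primitive and $p\geq2$. The subword would have the periods $|a_-|$
and $L/p$, and length at least their sum. By the theorem of Fine and Wilf
\cite{FW} it would have their greatest common divisor as a period. Then $a_-$
would be conjugate to a power of $x$, which we have excluded. So only
$|j|<3|e_0|+6$ has to be tried.
\end{proof}

In the next statement, $S^3$ and $S^1\times S^2$ count as lens spaces.

\begin{corollary}\label{surgery}
If $h(k)\leq1$, then one of the $D$--curves $a$ has the following property.
Surgery on $a$, with the framing given by $F$, yields a connected sum of two
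lens spaces, or a Seifert fibered space over $S^2$ with at most three
exceptional fibers.
\end{corollary}
\begin{proof}
Let $H=E(F)$, and write $[a]$ for the addition of a 2--handle along $a$. The
surgered manifold is the union of $H[a]$ and $N(F)[a]$. The second piece is a
solid torus, because $a$ is primitive in $N(F)=F\times I$.

If $a$ is of power type, then $H[a]$ is the connected sum of a lens space and
a solid torus. Otherwise we may take $a$ of Seifert type. By
Lemma~\ref{algebraic}, $H[a]$ is the union of the solid tori $V$ and $H_V[a]$
along an annulus with core homotopic to $e$. This core is non-trivial in
$H_V[a]$, since $a$ and the core are non-conjugate primitive elements of
$\pi_1(H_V)$, even up to inversion. So $H[a]$ is Seifert fibered over the
disk, with at most two exceptional fibers and with $e$ as a regular fiber. In
both cases every Dehn filling of $H[a]$ has one of the stated forms.
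\end{proof}

\begin{remark}
If $h(F)\leq1$, then $\pi_1(E(F))$ is generated by $\pi_1(R_+)$ and one more
element. We do not know whether the converse holds for free genus one
surfaces. If it does, the conditions of Theorem~\ref{main} are equivalent to
this single algebraic one.
\end{remark}

\end{document}
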